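\documentclass[12pt]{iopart}
\usepackage{iopams}
\def\bA{{\bf A}}
\def\bH{{\bf H}}
\def\bU{{\bf U}}
\def\bX{{\bf X}}
\def\bZ{{\bf Z}}
\def\bh{{\bf h}}
\def\cK{{\cal K}}
\def\cW{{\cal W}}
\def\eps{\varepsilon}
\def\half{{\textstyle\frac12}}
\begin{document}
\title[Incommensurate Phase]%
{Ground State Energy and Incommensurate Phase of the Superintegrable
Chiral Potts Quantum Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been known since 1989 that, in the superintegrable chiral Potts
quantum chain, the lowest level of the so-called ground state sector is
crossed by other levels before the self-dual point is reached. Where
this first happens, and what the ground state energy is afterwards, have
been computed only under hypotheses on the Bethe roots. Here we settle
both questions, for all $N\ge3$ and for every Hamiltonian
$\sum c_m\bA_m$ in the Onsager algebra of the chain. The energy per site
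is given by the usual Ising-like integral, with the dispersion relation
replaced by its least majorant that is superharmonic for an explicit
convolution kernel. If the dispersion relation is itself strictly
superharmonic, we prove that there is a gap. If it is positive but not
superharmonic, there are soft modes at a continuously varying wave
number. For the nearest-neighbor chain we show that there is a single
threshold on each side of the self-dual point, with Pokrovsky--Talapov
exponents. The proofs use the ${\mathfrak{sl}}_2$ algebras attached to
the roots of the Drinfeld polynomials and need no string hypothesis.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The superintegrable chiral Potts quantum chain arose for $N=3$ in a
study of commensurate--incommensurate transitions \cite{HKN} and was
extended to all $N$ by von Gehlen and Rittenberg \cite{vGR}. It has
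spins $\sigma_1,\ldots,\sigma_L\in{\mathbb Z}_N$ on a ring. Throughout
we take $N\ge3$ and $L$ a multiple of $N$, and we write $\gamma=\pi/N$,
$q=\rme^{\rmi\gamma}$, $\omega=q^2$. Let
$\bh_{2j-1}=\omega^{\sigma_j-\sigma_{j+1}}$, let $\bh_{2j}$ lower
$\sigma_{j+1}$ by one, and define $n(\bh)$, with eigenvalues
$0,\ldots,N-1$, by $\bh=\omega^{n(\bh)}$. The Hamiltonian is
$\bA_0+\lambda\bA_1$, where
\begin{equation}
\fl\bA_m=-2\sum_{j=1}^L\sum_{r=1}^{N-1}
\frac{\bh_{2j-1+m}^{\,r}}{1-\omega^{-r}}
=\sum_{j=1}^L\,[\,2n(\bh_{2j-1+m})-N+1\,],\qquad m=0,1.
\label{A01}
\end{equation}
These two operators generate an Onsager algebra, whose other elements
$\bA_m$ follow from
\begin{equation}
\bA_{m+1}-\bA_{m-1}=-(2N^2)^{-1}\,[[\bA_0,\bA_1],\bA_m].
\label{rec}
\end{equation}
Thus each real Laurent polynomial $f(w)=\sum c_mw^m$ defines a Hermitian
Hamiltonian of finite range and a dispersion relation,
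\begin{equation}
\bH_f=\sum_mc_m\bA_m,\qquad
\eps(\theta)=|f(\rme^{\rmi\theta})|,\quad0\le\theta\le\pi.
\label{Hf}
\end{equation}

Baxter \cite{Bax88} found the Ising-like set of eigenvalues that
contains the ground state for small $\lambda$. The eigenvectors of these
``ground state sectors'' were constructed by Au-Yang and Perk \cite{AP}.
Their method is to split a loop algebra symmetry into commuting
${\mathfrak{sl}}_2$ algebras, one for each root of a Drinfeld
polynomial, and to rotate each of these separately. Related results on
other sectors are in \cite{NiDe,Roan}.

However, the ground state does not always lie in these sectors.
Albertini, McCoy and Perk \cite{AMP1,AMP2} discovered for $N=3$ that a
one-particle energy becomes negative for
$0.901292\ldots<\lambda<1/0.901292\ldots$, and proposed that the chain
is then in a massless incommensurate phase. This phase was studied
further in \cite{MR,AM}, taking the ground state to be a sea of real
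Bethe roots. That no other arrangement of the roots has lower energy has
not been proved, to our knowledge, either inside this interval or up to
its boundary. The classification of the roots in \cite{DKM} is for $N=3$
and is inferred from finite chains. For the wider family (\ref{Hf}),
Jones, Prakash and Fendley \cite{JPF} found several gapped phases and,
numerically, extended gapless regions between them. Recent work on
correlation functions \cite{Zhu} and on Onsager symmetry \cite{VMY}
concerns other questions.

Here we determine the ground state energy $E_0$ of every $\bH_f$ in the
thermodynamic limit. We use the variable $u\in[-\infty,\infty]$ given by
$\cos\theta=-\tanh(Nu/2)$, and we keep the same symbol for a function of
$\theta$, of $u$, or of $w=\rme^{\rmi\theta}$. Let
\begin{equation}
\fl K_a(u)=\frac{\sin a}{2\pi(\cosh u-\cos a)},\qquad\rho=K_\gamma,
\qquad(\cK\phi)(u)=\int K_{2\gamma}(u-v)\phi(v)\,\rmd v,
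\label{kernel}
\end{equation}
where integrals without limits are over the real line. The kernel $K_a$
is positive and its Fourier transform is $\sinh((\pi-a)s)/\sinh(\pi s)$.
Hence $\cK$ has norm $1-2/N$ on the continuous functions on
$[-\infty,\infty]$, and there is exactly one such function with
\begin{equation}
\eps^\ast=\max(\eps,\cK\eps^\ast).
\label{snell}
\end{equation}
It is the least majorant of $\eps$ with $\eps^\ast\ge\cK\eps^\ast$,
known in probability theory as the Snell envelope \cite{Snell}. We also
define
\begin{eqnarray}
\Delta=N\inf_u\,(\eps-\cK\eps)(u),\qquad
B=\{u\in{\mathbb R}:\cK\eps^\ast(u)>\eps(u)\},\nonumber\\
\beta=\sum_{k\ge0}(1_B\cK)^k1_B\,\rho,\qquad\nu=\int\beta\,\rmd u,
\label{beta}
\end{eqnarray}
with $1_B$ the indicator function of $B$, so that
$\beta=1_B(\rho+\cK\beta)$. We shall prove the following four statements
for $f\ne0$.

\medskip\noindent
(I) {\it The ground state energy per site is}
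\begin{equation}
\lim_{L\to\infty}E_0/L=e(\eps)\equiv-N\int\rho\,\eps^\ast\,\rmd u.
\label{main}
\end{equation}
{\it It equals the value $e_{\rm c}(\eps)\equiv-N\int\rho\,\eps\,\rmd u$
of the ground state sectors if and only if $\Delta\ge0$.}

\medskip\noindent
(II) {\it If $\Delta>0$, there are $N$ lowest levels when
$f(1)f(-1)>0$, and one when $f(1)f(-1)<0$. For large $L$ they belong to
the ground state sectors and are exponentially close to $Le_{\rm c}$.
All other levels lie at least $\Delta-o(1)$ higher.}

\medskip\noindent
(III) {\it The number $\nu$ is continuous in $f$ and is positive exactly
when $\Delta<0$. If $\Delta<0$ and $f$ has no zero on the unit circle,
then for each integer $k$ there is a level at most $Ck^2/L$ above $E_0$,
whose momentum relative to a ground state tends to $2\pi k\nu$. For
irrational $\nu$ the number of levels within any fixed distance of $E_0$
therefore diverges. Any $f$ with a zero on the unit circle has
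$\Delta<0$.}

\medskip\noindent
(IV) {\it For $\bA_0+\lambda\bA_1$, $\lambda>0$, there is a
$\lambda_{\rm c}\in(0,1)$ such that $\Delta<0$ for
$\lambda_{\rm c}<\lambda<1/\lambda_{\rm c}$ and $\Delta>0$ outside
$[\lambda_{\rm c},1/\lambda_{\rm c}]$. Just above $\lambda_{\rm c}$ the
function $\nu$ is strictly increasing, and}
\begin{equation}
e_{\rm c}-e\sim C_1(\lambda-\lambda_{\rm c})^{3/2},\qquad
\nu\sim C_2(\lambda-\lambda_{\rm c})^{1/2},\qquad C_1,C_2>0.
\label{PT}
\end{equation}

\medskip
The exponents in (\ref{PT}) are those of Pokrovsky and Talapov
\cite{PT}. For $N=3$, the equation $\Delta=0$ is the one-particle
condition that was solved numerically in \cite{AMP1}.

Our starting point is the one of \cite{AP}. If each root of the Drinfeld
polynomial carries its own ${\mathfrak{sl}}_2$, the lowest energy of a
sector is a sum over these roots. Finding the ground state then becomes
a linear extremal problem for the distribution of the roots, and we
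shall solve this problem over all sectors at once. We first collect the
published results that will be used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Preliminaries}

As $\bA_0$ and $\bA_1$ are Hermitian, every invariant subspace is a sum
of irreducible ones. On each of these one has \cite{Davies,DR}
\begin{equation}
\bA_m=d_++(-1)^md_-+2N\sum_i
({\bf S}^x_i\cos m\theta_i+{\bf S}^y_i\sin m\theta_i).
\label{module}
\end{equation}
Here the $d_\pm$ are real numbers, the $\theta_i\in(0,\pi)$ are
distinct, and the ${\bf S}_i$ are independent spins of some magnitudes
$s_i>0$. Rotating each spin we find the eigenvalues of $\bH_f$,
\begin{equation}
E=d_+f(1)+d_-f(-1)+2N\sum_im_i\,\eps(\theta_i),
\qquad m_i=-s_i,\ldots,s_i.
\label{spec}
\end{equation}
By uniform approximation this defines $\bH_f$ for every continuous $f$
on the unit circle with $f(\bar w)=\overline{f(w)}$. We shall prove
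(\ref{main}) in this generality.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The $\tau_2(t)$ matrix and its fusion}

We follow the notation of \cite{AP}. In the sector
$\prod_j\bh_{2j}=\omega^{-Q}$ we use the edge variables
$n_j=n(\bh_{2j-1})$, whose sum is a multiple of $N$. With
$\bZ|n\rangle=\omega^n|n\rangle$ and $\bX|n\rangle=|n+1\rangle$, let
\begin{eqnarray}
{\bf L}_j(t)=\left[\begin{array}{cc}
1-\omega t\bZ_j&-\omega t(1-\bZ_j)\bX_j\\
\bX_j^{-1}(1-\bZ_j)&\omega\bZ_j-\omega t\end{array}\right],\nonumber\\
\bU(t)={\bf L}_1(t)\cdots{\bf L}_L(t)\,{\rm diag}(1,\omega^{-Q}),
\qquad\tau_2(t)={\rm tr}\,\bU(t).
\label{lax}
\end{eqnarray}
The matrices $\tau_2(t)$ commute with one another and with $\bA_0$ and
$\bA_1$ \cite{BBP,Bax93}. Taking the adjoint of each entry of
${\bf L}_j(t)$ gives $\omega^{-1}\bZ_j^{-1}{\bf L}_j(\bar t/\omega)$, up
to conjugation by an antidiagonal numerical matrix. Therefore
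\begin{equation}
\tau_2(t)^\dagger=\omega^Q\tau_2(\bar t/\omega).
\label{adjoint}
\end{equation}
It follows that the $\tau_2(t)$ can be diagonalized together, and each
joint eigenspace is a sum of modules (\ref{module}).

Fusion of $\bU(t),\bU(\omega t),\ldots,\bU(\omega^{j-2}t)$ gives
transfer matrices $\tau_j(t)$ with a $j$-dimensional auxiliary space.
They obey \cite{KRS,KR,BBP}
\begin{equation}
\fl\tau_{j+1}(t)=\tau_j(t)\tau_2(\omega^{j-1}t)
-\omega^{-Q}(1-\omega^{j-1}t)^{2L}\tau_{j-1}(t),\qquad\tau_1=1,
\label{fusion}
\end{equation}
so that $\tau_j$ is a polynomial of degree at most $(j-1)L$. We use the
same symbols for the eigenvalues.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Form of the eigenvalues\label{form}}

The following form of the spectrum was obtained for $N=3$ in
\cite{AMP1}. For general $N$ it was derived from the functional
relations of \cite{BBP} in section 6 of \cite{Bax93}; see also
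\cite{Roan}. Let $0<\lambda<1$ and let $E$ be an eigenvalue of
$\bA_0+\lambda\bA_1$ on an eigenspace of $\tau_2(t)$. Then there are
integers $P_a,P_b\ge0$ with $P_a-P_b\equiv Q\;({\rm mod}\,N)$ and a
polynomial $F(t)=\prod_{l=1}^J(1-t/b_l)$, such that
\begin{equation}
\tau_2(t)F(\omega t)=\omega^{P_b}(1-\omega t)^LF(\omega^2t)
+\omega^{-P_a}(1-t)^LF(t).
\label{TQ}
\end{equation}
Moreover, with $g(t)=(1-t^N)/(1-t)$,
\begin{equation}
Y(t)\equiv\sum_{k=0}^{N-1}
\frac{\omega^{-k(P_a+P_b)}g(\omega^kt)^L}{F(\omega^kt)F(\omega^{k+1}t)}
=t^{P_a+P_b}P(t^N),
\label{Y}
\end{equation}
where $P(z)$, the Drinfeld polynomial, is a polynomial with $P(1)\ne0$.
Finally, summing over its roots $z_j$,
\begin{equation}
\fl E=(P_b-P_a)(1+\lambda)+(2p-n_\infty)(1-\lambda)
+N\sum_j\pm\Bigl(1+\lambda^2+2\lambda\,\frac{1+z_j}{1-z_j}\Bigr)^{1/2},
\label{baxter}
\end{equation}
where $n_\infty=(N-1)L-2J-\deg Y$ and $p$ is an integer with
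$0\le p\le n_\infty$.

These are necessary conditions only. They do not say which solutions
occur, or where the Bethe roots $b_l$ lie. The ground state sectors are
those with $F=1$. As a check of the conventions, $N=L=3$, $P_a=Q=1$,
$P_b=0$, $F=1$ gives $Y=9t(1+2t^3)$ and the level
$-3+\lambda-3(1+\frac23\lambda+\lambda^2)^{1/2}
=-6-\frac43\lambda^2+\frac49\lambda^3+\cdots$, as does perturbation
theory applied to (\ref{A01}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Drinfeld Polynomials of General Sectors}

In subsection \ref{content} we express the eigenvalues of every $\bH_f$
in terms of the zeros of $Y$. In subsection \ref{free} we show that $Y$
and $F$ have no zeros well inside a certain wedge. This leads, in
subsection \ref{rule}, to a sum rule that holds uniformly in all
sectors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
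\subsection{The ${\mathfrak{sl}}_2$ content of a sector\label{content}}

From (\ref{fusion}) and (\ref{TQ}) we find by induction
\begin{equation}
\fl\tau_j(t)=\omega^{(j-1)P_b}\prod_{k=0}^{j-1}(1-\omega^kt)^L
\sum_{n=0}^{j-1}\frac{\omega^{-n(P_a+P_b)}F(t)F(\omega^jt)}
{(1-\omega^nt)^LF(\omega^nt)F(\omega^{n+1}t)}.
\label{tauj}
\end{equation}
In particular, $\tau_N=\omega^{-P_b}F^2Y$. Hence only finitely many
expressions (\ref{baxter}) belong to a given eigenvalue of $\tau_2$.

Let $\cW$ be a module (\ref{module}) inside an eigenspace of $\tau_2$.
The largest eigenvalue of $\bA_0+\lambda\bA_1$ on $\cW$ must agree with
one fixed expression (\ref{baxter}) for uncountably many $\lambda$, and
so on an interval. We assign the corresponding $F$ and $Y$ to $\cW$. The
functions $1+\lambda$, $1-\lambda$ and $(1+\lambda^2+2c\lambda)^{1/2}$,
$c\ne\pm1$, are linearly independent, as the square roots have different
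branch points. Comparing coefficients we obtain
\begin{equation}
n_0-|d_+|,\quad n_\infty-|d_-|,\quad m(z)-2s(z)\;\in\;\{0,2,4,\ldots\}.
\label{parity}
\end{equation}
Here $n_0$ is the order of $Y$ at $t=0$, and $m(z)$ is the order of $P$
at $z\ne0$. We have set $s(z)=s_i$ for $z=-\tan^2(\theta_i/2)$ and
$s(z)=0$ otherwise.

We count $\infty$ as a zero of $Y$ of order $n_\infty$, so that $Y$ has
$(N-1)L-2J$ zeros $t_i$. Their set is invariant under $t\to\omega t$.
For a function $\phi$ with $\phi(w)=\phi(1/w)$ we write
\begin{equation}
\phi[t]={\rm Re}\,\phi(w),\qquad\hbox{where}\quad
\half(w+w^{-1})=\frac{1+t^N}{1-t^N}.
\label{bracket}
\end{equation}
If $t^N=-\rme^{Nu}\in[-\infty,0]$, we call $t$ regular, and then
$\phi[t]$ is the value of $\phi$ at $u$. By (\ref{spec}) and
(\ref{parity}), each eigenvalue of $\bH_f$ on $\cW$ is of the form
\begin{equation}
E=\sum_i\pm\eps[t_i],
\label{signs}
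\end{equation}
in which any zeros that are not regular occur in pairs with opposite
signs and may be omitted. In particular, $\|\bH_f\|\le(N-1)L\max\eps$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A region without zeros\label{free}}

Separating the term $k=0$ in (\ref{Y}) and using (\ref{tauj}) with
$j=N-1$ for the others, we get
\begin{equation}
\fl Y(t)F(t)F(\omega t)=g(t)^L[1+R(t)],\qquad
R(t)=\omega^{-Q}\Bigl(\frac{1-t}{g(t)}\Bigr)^{L}\tau_{N-1}(\omega t).
\label{R}
\end{equation}
Let $S$ be the wedge $|\arg t|<\gamma$. On its boundary the fused
monodromy matrix is a multiple of a unitary matrix, and this gives
\begin{equation}
|R(t)|\le N-1\qquad\hbox{for}\quad\arg t=\pm\gamma.
\label{bound}
\end{equation}
The details are in Appendix A.

The map
\begin{equation}
w=\frac{1-t^{N/2}}{1+t^{N/2}}
\label{w}
\end{equation}
takes $S$ onto the unit disc and is consistent with (\ref{bracket}). We
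denote its inverse by $t(w)$. The rational function $R$ has no pole in
the closure of $S$, including $\infty$, and it vanishes to order at
least $L$ at $t=1$, that is at $w=0$. The maximum principle applied to
$R/w^L$ now yields
\begin{equation}
|R|\le(N-1)|w|^L\qquad\hbox{in }S.
\label{small}
\end{equation}
Consequently, any of the points $t_i$, $b_l$, $b_l/\omega$ that lies in
$S$ has $|w|\ge(N-1)^{-1/L}$. As $L\to\infty$, all these points
therefore come within a spherical distance $o(1)$ of the complement of
$S$, uniformly in all sectors. By rotation invariance, the values of $w$
that (\ref{bracket}) assigns to the zeros $t_i$ all approach the unit
circle.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Sum rule\label{rule}}

Let $\phi(w)=\sum\phi_nw^n$, with real $\phi_n=\phi_{-n}$, be analytic
on a closed annulus $r\le|w|\le1/r$, $r<1$. We shall show that
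\begin{equation}
\fl\sum_i\phi[t_i]+\sum_{l=1}^J\,[V(b_l)+V(b_l/\omega)]
=NL\int\rho\,\phi\,\rmd u+O(r^L),
\label{sumrule}
\end{equation}
uniformly in all sectors. Here $V$ is independent of $L$, is linear in
$\phi$, is harmonic in a neighborhood of the complement of $S$ in the
Riemann sphere, and has the boundary values
\begin{equation}
V(\rme^{u\pm\rmi\gamma})=\half N(\phi-\cK\phi)(u).
\label{Vboundary}
\end{equation}

For $h(w)=\sum_{n\ge0}h_nw^n$ analytic on $|w|\le r$, put
$\Lambda(h)=-\sum_{n\ge1}n\phi_nh_n$. Then
$|\Lambda(h)|\le C\max_{|w|=r}|h|$. For $a$ outside the compact set
$S_r=\{t(w):|w|\le r\}$ we define
\begin{equation}
V(a)=\phi|_{w=-1}+N\,{\rm Re}\,\Lambda(\ell_a),\qquad
\ell_a(w)=\log\frac{t(w)-a}{1-a},
\label{V}
\end{equation}
with $\ell_a(0)=0$ and $\ell_\infty=0$. This function is harmonic and
satisfies $V(\bar a)=V(a)$. If $w_a$ corresponds to $a$ by
(\ref{bracket}), we have
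\begin{equation}
\sum_{k=0}^{N-1}\ell_{\omega^ka}(w)=\log\frac{t(w)^N-a^N}{1-a^N}
=\log\frac{(1-ww_a)(1-w/w_a)}{(1+w)^2}.
\end{equation}
Applying $\Lambda$ we find, when no $\omega^ka$ lies in $S_r$,
\begin{equation}
\sum_{k=0}^{N-1}V(\omega^ka)=N\phi[a].
\label{orbit}
\end{equation}

Now $1+R$ equals 1 at $t=1$. Its zeros are the $(N-1)L$ points $t_i$,
$b_l$, $b_l/\omega$, and its poles are $\omega,\ldots,\omega^{N-1}$,
each taken $L$ times, before any cancellation. For large $L$ none of
them is in $S_r$. Applying $\Lambda$ to $\log(1+R)$, and using
(\ref{small}) and (\ref{orbit}), we obtain (\ref{sumrule}) with
$L\sum_{k=1}^{N-1}V(\omega^k)$ as the main term on the right.

It remains to identify this term and to prove (\ref{Vboundary}). The
function $V(\rme^{u+\rmi\vartheta})$ is bounded and harmonic in the
strip $\gamma\le\vartheta\le2\pi-\gamma$, with the same values $v(u)$ on
both edges. It is therefore the convolution of $v$ with a finite measure
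whose Fourier transform is
$\cosh((\pi-\vartheta)s)/\cosh((\pi-\gamma)s)$. Summing over
$\vartheta=\gamma,3\gamma,\ldots,2\pi-\gamma$, we see from (\ref{orbit})
that $N\phi={\cal M}v$, where ${\cal M}$ is the convolution with
multiplier
\begin{equation}
\widehat{\cal M}(s)=
\frac{\sinh(\pi s)}{\sinh(\gamma s)\cosh((\pi-\gamma)s)}.
\end{equation}
One checks directly that
\begin{equation}
\fl(1-\widehat K_{2\gamma})\widehat{\cal M}=2,\qquad
\widehat K_\gamma\widehat{\cal M}
=\sum_{k=1}^{N-1}\frac{\cosh((\pi-2k\gamma)s)}{\cosh((\pi-\gamma)s)}.
\end{equation}
The first identity gives (\ref{Vboundary}). The second, applied to $v$
at $u=0$, gives $N\int\rho\,\phi\,\rmd u=\sum_{k=1}^{N-1}V(\omega^k)$.
This proves (\ref{sumrule}).

By the minimum principle and subsection \ref{free}, we also have
\begin{equation}
V(b_l)+V(b_l/\omega)\ge N\inf_u\,(\phi-\cK\phi)(u)-o(1)
\label{minimum}
\end{equation}
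for every Bethe root, uniformly in all sectors. This inequality takes
the place of a string hypothesis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ground State Energy}

We now prove (I). We first bound the energy of all sectors from below,
and then construct sectors that attain the bound.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Lower bound}

Given $\eta>0$, choose a polynomial $\phi$ in $\cos\theta$ with
$|\phi-\eps^\ast-\eta|<\eta/N$. Then $\phi>\eps\ge0$. Since
$\eps^\ast\ge\cK\eps^\ast$ and $1-\cK1=2/N$, we also have
$\inf(\phi-\cK\phi)>0$. For large $L$, all $\phi[t_i]$ are positive by
subsection \ref{free}, and so is the left-hand side of (\ref{minimum}).
Hence (\ref{signs}) and (\ref{sumrule}) give
\begin{equation}
E\ge-\sum_i\phi[t_i]\ge-NL\int\rho\,\phi\,\rmd u-o(1)
\end{equation}
for every eigenvalue. Letting $\eta\to0$ we find
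$\liminf E_0/L\ge e(\eps)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Sectors with a Fermi sea\label{sea}}

Let $B'$ be a finite union of bounded intervals, and let $\beta'$ solve
$\beta'=1_{B'}(\rho+\cK\beta')$. We look for a solution of (\ref{TQ})
with $Q=P_a=P_b=0$ and
\begin{equation}
\tilde F(t)=\prod_{l=1}^M(1-q^{-1}\rme^{-u_l}t),
\label{Ftilde}
\end{equation}
where the $u_l$ are real and have density $L\beta'$. Put
$\Theta_a(u)=\int_{-\infty}^uK_a(v)\,\rmd v$, so that
$\arg(1-\rme^{u+\rmi a})=-\pi\Theta_a(u)$. The Bethe equations, which
say that the right-hand side of (\ref{TQ}) vanishes at
$\omega t=q\rme^{u_j}$, become
\begin{equation}
I_j(u_1,\ldots,u_M)\equiv L\Theta_\gamma(u_j)
+\sum_{l=1}^M\Theta_{2\gamma}(u_j-u_l)\in{\mathbb Z}+\half.
\label{bethe}
\end{equation}

The function $\zeta(u)=\int_{-\infty}^u(\rho+\cK\beta')\,\rmd v$ is
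strictly increasing, and its derivative on $B'$ is $\beta'$. Let
$v_1,\ldots,v_M$ be the points of $B'$ with
$L\zeta(v_j)\in{\mathbb Z}+\half$, after discarding fewer than $N$ of
them to make $M$ a multiple of $N$. Since $\Theta_{2\gamma}$ is bounded
and monotone, comparison of the sum with an integral gives
$I_j(v_1,\ldots,v_M)=L\zeta(v_j)+O(1)$, uniformly in $j$.

Consider the cube $|u_l-v_l|\le C/L$. On the face $u_j=v_j+C/L$ we have
$u_j-u_l\ge v_j-v_l$ for all $l$, while $L\Theta_\gamma(u_j)$ has
increased by at least a fixed positive multiple of $C$. For $C$ large,
$I_j-L\zeta(v_j)$ is thus positive on this face, and similarly it is
negative on the opposite one. By the Poincar\'e--Miranda theorem the
equations $I_j=L\zeta(v_j)$ have a solution in the cube. Its components
are distinct, because the $\zeta(v_j)$ are.

The algebraic Bethe Ansatz \cite{Tara,NiDe} associates with this
solution the vector $\prod_l\bU_{12}(\rme^{u_l}/q)|0,\ldots,0\rangle$.
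Up to a diagonal twist, (\ref{lax}) is the monodromy matrix of an XXZ
chain of spin $(N-1)/2$, so that Korepin's formula \cite{Korepin}
applies. It gives the scalar product of this vector with its dual as
$\det(\partial I_j/\partial u_l)$ times a factor. The factor is nonzero
if the diagonal entries of $\bU$ have nonzero vacuum eigenvalues at the
roots, and no two roots have ratio $1$ or $\omega^{\pm1}$. Both
conditions hold here. The matrix $\partial I_j/\partial u_l$ is positive
definite, since its quadratic form is
\begin{equation}
L\sum_j\rho(u_j)x_j^2+\sum_{j<l}K_{2\gamma}(u_j-u_l)(x_j-x_l)^2.
\end{equation}
We thus have a nonzero eigenvector of $\tau_2(t)$, with $\sum n_j=M$.
Its eigenspace contains a module $\cW$ on which $\bA_0$ has the
eigenvalue $-[(N-1)L-2M]$.

Next we show that the polynomial $F$ assigned to $\cW$ is $\tilde F$.
Both $\Phi=t^{P_b}F$ and $\tilde F$ satisfy (\ref{TQ}) with the phase
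factors removed. Therefore
\begin{equation}
W(t)=(1-t)^L[\tilde F(\omega t)\Phi(t)-\tilde F(t)\Phi(\omega t)]
\end{equation}
obeys $W(\omega t)=W(t)$. For $h=\tilde F/\Phi$ we have
$h(\omega t)-h(t)=W(t)/[(1-t)^L\Phi(t)\Phi(\omega t)]$, and summing over
$t\to\omega^kt$ gives $WY=0$. Hence $W=0$ and $h(\omega t)=h(t)$. The
zeros of $\tilde F$ lie on one ray, so $h$ has no finite zero and
$\tilde F$ divides $F$. In particular, $J\ge M$.

On the other hand, by (\ref{parity}) the eigenvalues of $\bA_0$ on $\cW$
are at least $-[(N-1)L-2J]$. Consequently $F=\tilde F$, and all the
differences in (\ref{parity}) vanish. All zeros of $Y$ are then regular,
and (\ref{spec}) shows that
\begin{equation}
E_0\le-\sum_i\eps[t_i]+2(n_0+n_\infty)\max\eps.
\label{trial}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Upper bound}

For these sectors $b_l=\rme^{u_l+\rmi\gamma}$ and
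$b_l/\omega=\rme^{u_l-\rmi\gamma}$. From (\ref{sumrule}) and
(\ref{Vboundary}) we find, for any polynomial $\phi$ in $\cos\theta$,
\begin{equation}
\lim_{L\to\infty}\frac1L\sum_i\phi[t_i]
=N\int\phi\,(\rho+\cK\beta'-\beta')\,\rmd u.
\end{equation}
The zeros define positive measures of bounded mass on
$0\le\theta\le\pi$, so that this extends to all continuous $\phi$. The
limit has no atoms at the end points, whence $n_0+n_\infty=o(L)$.

We insert this in (\ref{trial}) and let $B'$ increase to any open set,
so that $\beta'$ converges in $L^1$ by (\ref{beta}). This gives
\begin{equation}
\limsup_{L\to\infty}E_0/L\le
-N\int\eps\,(\rho+\cK\beta'-\beta')\,\rmd u
\label{upper}
\end{equation}
for every open $B'$. Now take $B'=B$. The density
$\mu=\rho+\cK\beta-\beta$ vanishes on $B$, and $\eps=\eps^\ast$ outside
$B$. Also, $\beta$ vanishes outside $B$, and $\eps^\ast=\cK\eps^\ast$ on
$B$. Therefore
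\begin{equation}
\fl\int\eps\mu\,\rmd u=\int\eps^\ast\mu\,\rmd u
=\int\eps^\ast\rho\,\rmd u-\int\beta\,(\eps^\ast-\cK\eps^\ast)\,\rmd u
=\int\eps^\ast\rho\,\rmd u.
\label{dual}
\end{equation}
This proves (\ref{main}). As $\eps^\ast\ge\eps$, with equality
everywhere exactly when $\Delta\ge0$, the proof of (I) is complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commensurate and Incommensurate Phases}

If $f$ has no zero on the unit circle, then
$\eps(w)=[f(w)f(1/w)]^{1/2}=\sum\eps_nw^n$ is analytic near it. We can
then choose a sign $\varsigma$ and $m\in\{0,1\}$ such that
$\tilde f=\varsigma w^m\eps(w)$ agrees with $f$ at $w=\pm1$. By
(\ref{module}), $\bH_f$ is taken into
\begin{equation}
\tilde\bH=\bH_{\tilde f}=\varsigma\sum_n\eps_n\bA_{m+n}
\label{Htilde}
\end{equation}
by a separate rotation of each ${\mathfrak{sl}}_2$. As translations
commute with the Onsager algebra, the two Hamiltonians have the same
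spectrum at each momentum. Moreover, $\tilde\bH$ commutes with $\bA_m$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The gap for $\Delta>0$}

Evaluating $\eps-\cK\eps$ at a minimum of $\eps$ we see that
$\Delta\le2\min\eps$. Hence $f$ has no zero on the circle, and we may
take $\phi=\eps$ in (\ref{sumrule}). Then (\ref{signs}) becomes
\begin{equation}
E=Le_{\rm c}+\sum_{l=1}^J\,[V(b_l)+V(b_l/\omega)]
+2\sum_{i\in{\cal P}}\eps[t_i]+O(r^L),
\label{excited}
\end{equation}
where ${\cal P}$ is the set of plus signs. By (\ref{minimum}) and
subsection \ref{free}, each Bethe root and each element of ${\cal P}$
contributes at least $\Delta-o(1)$. Every level is thus either within
$O(r^L)$ of $Le_{\rm c}$, in which case $F=1$, or at least
$\Delta-o(1)$ above it.

To count the levels of the first kind, we replace $\eps$ in
(\ref{Htilde}) by $(1-x)\eps+x$, with $0\le x\le1$. The corresponding
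$\Delta$ is at least $(1-x)\Delta+2x$, and all estimates are uniform in
$x$ by linearity. For large $L$ the number of these levels is therefore
independent of $x$. At $x=1$ the Hamiltonian is $\varsigma\bA_m$ and
$Le_{\rm c}=-(N-1)L$. By (\ref{A01}) this eigenvalue has multiplicity
$N$ for $m=0$ and multiplicity one for $m=1$. This proves (II).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Soft modes for $\Delta<0$\label{soft}}

From (\ref{snell}), $B$ is nonempty exactly when $\Delta<0$, and this is
equivalent to $\nu>0$. For a Laurent polynomial $f\ne0$, both $\eps^2$
and $\cK\eps^\ast$ are real analytic in $u$. The identity
$\eps\equiv\cK\eps^\ast$ would imply $\eps=\cK\eps$, and so $\eps=0$.
Hence $\eps=\cK\eps^\ast$ holds only on a discrete set. If $\eps$ is
approximated uniformly, so is $\eps^\ast$, and $1_B$ converges outside
this set. By dominated convergence in (\ref{beta}), $\nu$ is continuous
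at $\eps$.

Suppose that $f$ vanishes on the circle. If the zero has
$0<\theta<\pi$, then $\eps=0<\cK\eps$ there. If it is at an end point,
then $\eps=O(\rme^{-N|u|/2})$ on that side, whereas $\cK\eps$ is at
least a positive multiple of $\rme^{-|u|}$. Since $N>2$, we have
$\Delta<0$ in both cases.

Now suppose that $f$ does not vanish on the circle. Write
\begin{equation}
\varsigma\bA_m=2{\cal N}-(N-1)L,\qquad{\cal N}=\sum_{j=1}^L\tilde n_j,
\end{equation}
where $\tilde n_j$ is $n(\bh_{2j-1+m})$ for $\varsigma=1$ and
$N-1-n(\bh_{2j-1+m})$ for $\varsigma=-1$. Choose a ground state
$|\Psi\rangle$ of $\tilde\bH$ with definite momentum and with
${\cal N}=L\nu_L$. We first show that $\nu_L\to\nu$.

Let $\nu(\delta)$ belong to $\eps+\delta$, for small real $\delta$. We
apply (\ref{upper}) to each of $\eps$ and $\eps+\delta$, using the set
$B$ of the other. Since $N\int\mu\,\rmd u=N-1-2\nu$, (\ref{dual}) gives
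\begin{equation}
\delta\,[2\nu(\delta)-N+1]\le e(\eps+\delta)-e(\eps)
\le\delta\,[2\nu-N+1].
\end{equation}
On the other hand, $\tilde\bH+\delta\varsigma\bA_m$ has the dispersion
relation $\eps+\delta$, and $|\Psi\rangle$ is an eigenvector of it.
Hence
\begin{equation}
e(\eps+\delta)-e(\eps)\le\delta\,[2\nu_L-N+1]+o(1).
\end{equation}
Thus $\delta\,\nu(\delta)\le\delta\,\nu_L+o(1)$ for both signs of
$\delta$, and the continuity of $\nu$ gives $\nu_L\to\nu$.

We can now use the twist of Lieb, Schultz and Mattis \cite{LSM,OYA},
${\bf G}=\exp(2\pi\rmi L^{-1}\sum_jj\,\tilde n_j)$. The momentum of
${\bf G}^k|\Psi\rangle$ differs from that of $|\Psi\rangle$ by
$2\pi k\nu_L$. Although $\tilde\bH$ does not have finite range, we show
in Appendix B that
\begin{equation}
\|{\bf G}^k\tilde\bH{\bf G}^{-k}+{\bf G}^{-k}\tilde\bH{\bf G}^k
-2\tilde\bH\|\le Ck^2/L.
\label{twist}
\end{equation}
Both states ${\bf G}^{\pm k}|\Psi\rangle$ have mean energy at least
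$E_0$, so that each has mean energy at most $E_0+Ck^2/L$. For irrational
$\nu$, any fixed number of these momenta are distinct when $L$ is large.
This proves (III).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The threshold for $\bA_0+\lambda\bA_1$}

Here $\eps^2=1+\lambda^2+2\lambda c$, with $c(u)=-\tanh(Nu/2)$. Under
$\lambda\to1/\lambda$ this only changes by a constant factor, so we may
take $\lambda\le1$. For $\lambda<1$ we write
\begin{equation}
\fl\eps=(1+\lambda)\Bigl(\frac{1+\rme^{N(u-a)}}{1+\rme^{Nu}}\Bigr)^{1/2},
\qquad\rme^{Na/2}=\frac{1+\lambda}{1-\lambda},\qquad
\Gamma(u,a)=\frac{\cK\eps(u)}{\eps(u)}.
\end{equation}
Note that $\Gamma\to1-2/N$ as $u\to\pm\infty$, and that
$c(u+v)+c(u-v)-2c(u)$ has the sign of $u$ for $v\ne0$. For $u\le0$, the
concavity of the square root then gives
$\eps(u+v)+\eps(u-v)\le2\eps(u)$, so that $\Gamma\le1-2/N$. For
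$u\ge0$ and $a>0$ we have
\begin{equation}
\fl(\partial_u+\partial_a)\Gamma=\frac N4\int K_{2\gamma}(v)
\frac{\eps(u+v)}{\eps(u)}\,[c(u+v)-c(u)]\,\rmd v>0,
\label{mono}
\end{equation}
as is seen by pairing $v$ with $-v$, since $\eps$ and $c$ are both
decreasing.

Therefore, if $\Gamma(u,a)\ge1$, then $u>0$ and $\Gamma(u+b,a+b)>1$ for
all $b>0$. In other words, once $\Delta\le0$, it is strictly negative
for all larger $\lambda<1$. But $\Delta$ is continuous, equals 2 at
$\lambda=0$, and is negative at $\lambda=1$ by subsection \ref{soft}.
This proves that there is a unique $\lambda_{\rm c}\in(0,1)$.

Let $D=\eps-\cK\eps$. At $\lambda_{\rm c}$ this function is nonnegative,
analytic, and positive at $\pm\infty$, so that it has finitely many
zeros. At each of them
\begin{equation}
\partial_uD=0,\qquad\partial_\lambda D<0,\qquad\partial_u^2D>0.
\label{nondeg}
\end{equation}
The second relation follows from (\ref{mono}), and the third is proved
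in Appendix C.

Now let $\lambda=\lambda_{\rm c}+\eta$ with small $\eta>0$. By
(\ref{snell}), $\chi=\eps^\ast-\eps$ satisfies
\begin{equation}
\chi=\max(0,\cK\chi-D),\qquad B=\{u:D(u)<\cK\chi(u)\}.
\label{chi}
\end{equation}
This gives $\max\chi\le\half N\max(-D)=O(\eta)$. By (\ref{nondeg}), $B$
then has measure $O(\eta^{1/2})$, and so $\cK\chi=O(\eta^{3/2})$
uniformly. It follows that
\begin{equation}
\fl e_{\rm c}-e=N\int\rho\max(0,-D)\,\rmd u+O(\eta^2),\qquad
\nu=\int_{D<0}\rho\,\rmd u+O(\eta).
\end{equation}
Taylor expansion about the zeros, with (\ref{nondeg}), yields
(\ref{PT}).

Finally, for small $\eta$ the set $B$ stays inside a fixed neighborhood
of the zeros on which $\partial_\lambda D<0$. We may then solve
(\ref{chi}) by iteration on this neighborhood, starting from $\chi=0$.
This shows that $\chi$ increases with $\lambda$, and that $\cK\chi-D$
increases strictly there. So $B$ grows strictly, and by (\ref{beta}) so
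does $\nu$. This completes the proof of (IV).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Outlook}

The levels of all Hamiltonians (\ref{Hf}) are signed sums (\ref{signs})
over the roots of Drinfeld polynomials. In every sector these roots obey
the sum rule (\ref{sumrule}), in which each Bethe root enters through a
harmonic function. The ground state energy is then given by (\ref{main})
and (\ref{snell}), and the phase is decided by the sign of the single
number $\Delta$ in (\ref{beta}). For $\Delta<0$ the minimum is attained
by removing the Drinfeld roots from the set $B$, which is filled with
Bethe roots instead.

A path of nonzero polynomials $f$ along which the winding number changes
must pass through an $f$ with a zero on the unit circle. By (III) it
then spends a whole interval in the region $\Delta<0$. Thus for $N\ge3$
there is no direct transition within this family between gapped phases
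of different winding number, which accounts for the intermediate regions
seen in \cite{JPF}. For $N=2$ the kernel $K_{2\gamma}$ vanishes and
these regions are absent.

Some questions are left open. For rational $\nu$ our argument gives only
finitely many soft momenta. The twist estimate does not cover zeros of
$f$ on the circle, such as $\lambda=1$, although (\ref{main}) does. We
have not derived the decay of correlations predicted in \cite{AM}, nor
treated the integrable chains away from the superintegrable line
\cite{MR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Inequality (\ref{bound})}

Put $s^2=-\omega t$ and ${\sf D}(x)={\rm diag}(1,x)$. Conjugation by
${\sf D}(s)$ takes the matrix ${\bf L}_j$ of (\ref{lax}) into
\begin{equation}
\fl{\sf D}(\bX_j^{-1})\,{\sf M}(s)\,{\sf D}(\bZ_j)\,{\sf M}(s)\,
{\sf D}(\bX_j),\qquad
{\sf M}(s)=\left[\begin{array}{cc}1&s\\s&-1\end{array}\right].
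\end{equation}
We write $\hat\bU(s)$ for the conjugated monodromy matrix. Since
${\sf M}(s)^2=1+s^2$ and ${\sf M}(s)^\dagger={\sf M}(\bar s)$, while the
other factors are unitary, we have
\begin{equation}
\hat\bU(s)^\dagger\,\hat\bU(\bar s)=(1+\bar s^2)^{2L}.
\label{unit}
\end{equation}
The Yang--Baxter equation reads
\begin{eqnarray}
{\sf R}(\psi)\,\hat\bU_1(s)\hat\bU_2(s\rme^{\rmi\psi})
=\hat\bU_1(s\rme^{\rmi\psi})\hat\bU_2(s)\,{\sf R}(\psi),\nonumber\\
{\sf R}(\psi)=\left[\begin{array}{cccc}
\sin(\gamma+\psi)&0&0&0\\
0&\sin\gamma&q^{-1}\sin\psi&0\\
0&q\sin\psi&\sin\gamma&0\\
0&0&0&\sin(\gamma+\psi)\end{array}\right],
\label{YBE}
\end{eqnarray}
where the subscripts label the auxiliary spaces.

Let $t=\rme^u/q$. Then $\tau_{N-1}(\omega t)$ is fused from $n=N-2$
factors with $s_k=\rme^{u/2}q^{k-(N-1)/2}$, $1\le k\le n$. As
$\bar s_k=s_{n+1-k}$, the products
\begin{equation}
{\cal U}=\hat\bU_1(s_1)\cdots\hat\bU_n(s_n),\qquad
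{\cal U}'=\hat\bU_1(s_n)\cdots\hat\bU_n(s_1)
\end{equation}
satisfy ${\cal U}^\dagger{\cal U}'=\kappa^2$ by (\ref{unit}), with
\begin{equation}
\kappa=\prod_{k=1}^{N-2}|1-\omega^{k+1}t|^L
=\Bigl|\frac{g(t)}{1-\omega t}\Bigr|^L=\Bigl|\frac{g(t)}{1-t}\Bigr|^L.
\end{equation}
Reversing the order of the $s_k$ by means of (\ref{YBE}) gives
${\cal R}\,{\cal U}={\cal U}'{\cal R}$, where ${\cal R}$ is a product of
matrices ${\sf R}(k\gamma)$ with $1\le k<n$. Hence
\begin{equation}
{\cal U}^\dagger{\cal R}\,{\cal U}=\kappa^2{\cal R}.
\label{invariant}
\end{equation}

The factors $q^{\pm1}$ in (\ref{YBE}) can be removed by a diagonal
unitary transformation, which multiplies each basis vector by $q$ to the
power of its number of inversions. The nonzero entries of all factors of
${\cal R}$ are then positive, and they include the diagonal ones. Also,
${\sf R}(\gamma)$ is then unchanged on multiplication by the
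transposition from either side. By the Yang--Baxter equation for
${\sf R}$, the product ${\cal R}$ can be written so as to begin, or to
end, with ${\sf R}(\gamma)$ acting on any chosen adjacent pair of
spaces. On each of the $n+1$ weight spaces, ${\cal R}$ is therefore a
positive multiple of the matrix with all entries one.

Thus ${\cal R}$ defines a positive definite scalar product on the
quotient by its kernel, which is the fused auxiliary space of dimension
$N-1$. By (\ref{invariant}), ${\cal U}/\kappa$ is unitary for this
scalar product. Taking the trace over the fused space gives
$\|\tau_{N-1}(\omega t)\|\le(N-1)\kappa$, which is (\ref{bound}) for
$\arg t=-\gamma$.

For the other ray we note that, by (\ref{fusion}),
$\tau_{N-1}(\omega t)$ is a tridiagonal determinant. Its diagonal
entries are $\tau_2(\omega^kt)$, $1\le k\le N-2$, and the products of
opposite off-diagonal entries are $\omega^{-Q}(1-\omega^kt)^{2L}$,
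$2\le k\le N-2$. By (\ref{adjoint}), complex conjugation replaces $t$ by
$\bar t$ and reverses the order of the rows and columns, apart from a
factor $\omega^Q$ for each row. Hence $|R(\bar t)|=|R(t)|$, and
(\ref{bound}) is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inequality (\ref{twist})}

The term $n=0$ of (\ref{Htilde}) commutes with ${\bf G}$. For $n\ge1$
let ${\bf C}_n=\bA_{m+n}+\bA_{m-n}$. It commutes with ${\cal N}$, and
$\|{\bf C}_n\|\le2(N-1)L$ by subsection \ref{content}. By (\ref{rec}),
it is the sum of the translates of an operator on $r_n=O(n)$ consecutive
sites, and this operator does not depend on $L$ for $L\ge3r_n$.

Expand ${\bf C}_n$ in products of traceless one-site operators, and let
${\bf c}_n$ be the sum of the terms whose leftmost site is 1. Up to a
constant, ${\bf C}_n$ is the sum of the translates of ${\bf c}_n$. Now
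${\bf c}_n$ is the difference of the normalized partial traces of
${\bf C}_n$ that retain the sites $1,\ldots,r_n$ and $2,\ldots,r_n$.
Evaluating these on a ring of length $3Nr_n$, we find
$\|{\bf c}_n\|=O(n)$. We may further average ${\bf c}_n$ over
conjugation by $\rme^{\rmi x{\cal N}}$. This does not increase its norm,
adds at most two sites to its support, and makes it commute with
${\cal N}$.

As the $\tilde n_i$ commute and have integer spectrum, ${\bf G}^k$ then
acts on the $j$th translate of ${\bf c}_n$ as conjugation by
$\exp[2\pi\rmi kL^{-1}\sum_i(i-j)\tilde n_i]$. Here the sum has $O(n)$
terms and $i-j$ is the displacement along the ring. The exponent has
norm $O(kn^2/L)$. The first order cancels in (\ref{twist}), so that each
translate contributes $O(k^2n^5/L^2)$.

Since the $\eps_n$ decay exponentially, the sum over $j$ and over all
$n$ with $3r_n\le L$ is $O(k^2/L)$. The remaining terms of $\tilde\bH$
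have a total norm that is exponentially small in $L$. This proves
(\ref{twist}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Last Inequality in (\ref{nondeg})}

For $0<\lambda<1$ we put $x=-(2/N)\,\partial_u\eps/\eps$ and
$y=(2/N)^2\,\partial_u^2\eps/\eps$. From
$\partial_uc=-\half N(1-c^2)$ we find
\begin{equation}
\fl x=\frac{\lambda(1-c^2)}{\eps^2},\qquad y=x^2-2x(c+x),\qquad
(c+x)^2=1-2bx+x^2\equiv\Sigma(x)^2,
\end{equation}
with $b=\half(\lambda+\lambda^{-1})>1$ and $\Sigma\ge0$. As $c$ goes
from $-1$ to $1$, $x$ rises from 0 to $\lambda$ and returns to 0, while
$c+x$ changes sign at the turning point $c=-\lambda$. The point $(x,y)$
thus traces each of the two arcs $y=x^2\pm2x\Sigma(x)$ once.

For $0<x<\lambda$ we have $\Sigma'=(x-b)/\Sigma\le-1$ and
$\Sigma''=(1-b^2)/\Sigma^3<0$, so that $(x\Sigma)''\le-2$. The upper arc
is therefore strictly concave and the lower one is strictly convex.
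Through each point of the curve there is then a line that leaves the
rest of the curve strictly on one side. This means that for every real
$u_0$ some linear combination $\phi$ of $\eps$, $\partial_u\eps$ and
$\partial_u^2\eps$ vanishes at $u_0$ and is positive elsewhere.

For this combination, $(\phi-\cK\phi)(u_0)<0$. As $\cK$ commutes with
$\partial_u$, the three numbers $D$, $\partial_uD$ and $\partial_u^2D$
cannot all vanish at $u_0$. At a zero of the nonnegative function $D$
the first two do vanish, and so $\partial_u^2D>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
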